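\documentclass[twocolumn,amssymb,prb]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rd}{{\rm d}}
\newcommand{\wl}{\omega_{\rm L}}
\begin{document}
\title{Harmonic generation by two-dimensional electron fluids beyond the Kohn regime: sharp Coulomb limits and the optimal confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine how much higher-harmonic radiation can be obtained from a two-dimensional (2D) electron strip by shaping its confinement. Consider a strip of width $a$, with $N$ electrons per unit length, driven far below its plasmon resonance by a field of amplitude $E_0$. For every convex confinement and every field strength, the harmonics $d_m$ of the dipole moment obey $\sum_m m^2(m^2-1)d_m^2\le a^5E_0^3/(320\pi N)$. The constant is the best possible: the square well attains it in the strong-field limit. We also obtain a ceiling for each harmonic that does not depend on $N$, a sharp bound on the second-order susceptibility, and the spectrum of a partially filled jellium strip in closed form. These results are derived for the classical fluid. For smooth confinement we prove that its response is the limit of the full many-electron Schr\"odinger dynamics.
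\end{abstract}
\maketitle

Two-dimensional (2D) electron systems in semiconductor heterostructures have their collective resonances in the THz range, and their confinement can be shaped by gates and doping. This makes them candidates for frequency multipliers. A parabolic confinement is useless for this purpose. By the harmonic-potential theorem~\cite{kohn,dobson}, the dipole moment then responds linearly, however strong the field or the interaction.

Santer, Mehlig and Moseler~\cite{smm} showed numerically that an electron fluid in the anharmonic potential of a jellium strip does emit higher harmonics (HH). In their calculations the interaction weakened the emission, and classical hydrodynamics reproduced the HH spectra of time-dependent density-functional theory. They proposed to control the response by engineering the confinement. Other geometries have been treated since. Hurst \emph{et al.}~\cite{hurst} simulated quartic wells with a Gaussian ansatz for the density. Panasyuk, Schotland and Markel~\cite{psm} gave a non-perturbative classical theory of slabs and spheres with hard walls. Mikhailov~\cite{mikh} computed the second- and third-order response of the uniform gas. Each of these works concerns a particular family of potentials.

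Bounds that hold for whole classes of systems have been sought order by order in perturbation theory~\cite{miller}. Kuzyk's limits~\cite{kuzyk} concern the first two hyperpolarisabilities, and the second-order response of crystals is bounded in Ref.~\onlinecite{tan}. Numerical searches for optimal potentials have been made for two interacting electrons~\cite{watkins} and for many non-interacting ones~\cite{burke}. We know of no bound on the entire HH spectrum of an interacting fluid at arbitrary field strength.

How much, then, can be gained by engineering the confinement, and which confinement is best? In what sense does the Coulomb interaction suppress HH? Can the classical description be derived from the Schr\"odinger equation? We answer these questions for strips with convex confinement driven far below resonance, which is the regime of the HH spectrum shown in Ref.~\onlinecite{smm}. The main results are the bounds (\ref{eq:A})--(\ref{eq:C}).

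{\em Model.} Electrons move in the $x$-$y$-plane between hard walls at $x=\pm L$, and we write $a=2L$. The confinement $v(x)$ is continuous and convex on $[-L,L]$, and otherwise arbitrary. There are $N$ electrons per unit length in the $y$-direction. The light exerts a force $E(t)=E_0\cos\wl t$ along $x$. We use reduced atomic units.

Two examples will be important. One is the square well, $v=0$. The other is the jellium strip of Ref.~\onlinecite{smm}, with background density $n_0$ and filling fraction $\eta<1$:
\be
v_0'(x)=2n_0\log\frac{L+x}{L-x},\qquad N=\eta n_0a. \label{eq:jel}
\ee

{\em Methods.} A slowly driven classical fluid follows the profile $n(x,E)\ge0$, of total charge $N$, that minimises
\be
U[n]=\int (v-Ex)\,n\,\rd x-\iint n(x)n(x')\log|x-x'|\,\rd x\,\rd x'. \label{eq:U}
\ee
This functional is strictly convex at fixed $N$. Its unique minimiser is characterised~\cite{saff} by the existence of a constant $\lambda(E)$ such that
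\be
\zeta(x)\equiv v-Ex-2\int n(x')\log|x-x'|\,\rd x'-\lambda\ \ge0, \label{eq:zeta}
\ee
with equality on the support of $n$. The minimum $F(E)$ is concave in $E$. The dipole moment per unit length, the differential polarisability and the harmonic amplitudes are defined by
\begin{gather}
d(E)=\int xn\,\rd x=-F'(E),\qquad \chi(E)=d'(E),\nonumber\\
d(E_0\cos\varphi)=\sum_{m\ge0}d_m\cos m\varphi. \label{eq:dm}
\end{gather}
We first analyse these quantities exactly. We then show that the many-electron dynamics converges to them.

{\em Ground-state properties.} The formulae of this section are standard in logarithmic potential theory~\cite{saff}. Suppose that $v$ is smooth with $v''>0$ for $|x|<L$. Let the fluid occupy $[x_-,x_+]$, with centre $c$ and half-width $b$. Put $z=c+b\cos\theta$, and let an overbar denote the average over $0\le\theta\le\pi$. Force balance reads
\be
2\,{\rm P}\!\!\int\frac{n(x')\,\rd x'}{x-x'}=v'(x)-E. \label{eq:force}
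\ee
We use ${\rm P}\!\int\sin k\theta'\,\rd z'/(z-z')=\pi\cos k\theta$. If $v'(z)-E=\sum_{k\ge1}f_k\cos k\theta$, then (\ref{eq:force}) is solved by $n(z)=\sum_kf_k\sin k\theta/2\pi$, whose charge is $bf_1/4$. The edges are therefore fixed by
\be
\overline{v'(z)}=E,\qquad \tfrac12b\,\overline{v'(z)\cos\theta}=N, \label{eq:edges}
\ee
and the density can be written as
\begin{align}
n(x)&=\frac{Q(x)}{2\pi}\sqrt{(x_+-x)(x-x_-)},\nonumber\\
Q(x)&=\overline{[v'(x)-v'(z)]/(x-z)}>0. \label{eq:n}
\end{align}
At the edges $\zeta=\zeta'=0$. Outside the fluid,
\be
\zeta''=v''+2\int\frac{n(x')\,\rd x'}{(x-x')^2}\ge\frac{2N}{a^2}. \label{eq:zpp}
\ee
Hence (\ref{eq:zeta}) holds, and (\ref{eq:n}) is the minimiser.

We call such a potential \emph{regular} if (\ref{eq:edges}) has a solution with $-L<x_-<x_+<L$ for all fields considered. Every continuous convex $v$ is a uniform limit of potentials that are regular for all $E$. To see this, take a Bernstein polynomial of $v$, which is convex, and subtract a small multiple of $(L^2-x^2)^{1/4}$. Equations (\ref{eq:edges}) are the stationarity conditions of $\overline{v(z)-Ez}-2N\log b$ as a function of $x_\pm$. This function diverges as $b\to0$, and its outward derivative tends to $+\infty$ as an edge approaches its wall. It therefore has an interior minimum.

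{\em Linear response.} We need the response of a regular strip to a small change of an arbitrary bias $E$. The identities (\ref{eq:xpm}) and (\ref{eq:chi}) below belong to the known deformation theory of equilibrium measures~\cite{toda,mor}. We derive them for completeness.

Integration by parts in $\theta$ gives
\be
Q_\pm\equiv Q(x_\pm)=\overline{v''(1\pm\cos\theta)},\qquad \frac{2N}{b^2}=\overline{v''\sin^2\theta}. \label{eq:Q}
\ee
Since $\partial z/\partial x_\pm=(1\pm\cos\theta)/2$, the left-hand sides of (\ref{eq:edges}) have the derivatives $Q_\pm/2$ and $\pm bQ_\pm/4$ with respect to $x_\pm$. The Jacobian does not vanish, so the edges depend smoothly on $E$, and
\be
\rd x_\pm/\rd E=1/Q_\pm>0. \label{eq:xpm}
\ee
The induced density $\partial_En$ has zero charge and inverse-square-root singularities at the edges. It solves (\ref{eq:force}) with right-hand side $-1$. These conditions determine it uniquely:
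\be
\partial_En=\frac{x-c}{2\pi\sqrt{(x_+-x)(x-x_-)}}=-\partial_x(nw), \label{eq:w}
\ee
where $w=1/Q$. Its first moment is
\be
\chi=b^2/4=(x_+-x_-)^2/16. \label{eq:chi}
\ee
This is the polarisability of a metallic strip that occupies $[x_-,x_+]$. All non-linearity thus arises from changes in the width of the fluid.

{\em Non-linear response.} For every continuous convex confinement, every $N$ and every $E_0$,
\begin{align}
|\chi'(E)|&\le\frac{2\chi(E)^{3/2}}{N}, \label{eq:A}\\
|d_m|&\le\frac{a^2E_0}{4\pi(m^2-1)}\qquad(m\ge2), \label{eq:B}\\
\sum_{m\ge2}m^2(m^2-1)\,d_m^2&\le\frac{a^5E_0^3}{320\pi N}. \label{eq:C}
\end{align}
Here $\chi$ is Lipschitz continuous, and (\ref{eq:A}) holds wherever $\chi'$ exists.\footnote{In convex optimisation an inequality of the form (\ref{eq:A}) is known as self-concordance, a notion due to Nesterov and Nemirovskii.} The constants in (\ref{eq:A}) and (\ref{eq:C}) cannot be lowered. The constant in (\ref{eq:B}) cannot be lowered by as much as $25\%$.

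We prove the bounds for regular $v$ first. The main observation is that the curvature needed to hold the charge $N$ together also stiffens \emph{both} edges. Indeed, $\sin^2\theta\le2(1\pm\cos\theta)$ and $v''>0$, so (\ref{eq:Q}) gives $Q_\pm\ge N/b^2$. By (\ref{eq:xpm}),
\be
0<\rd x_\pm/\rd E\le b^2/N.
\ee
The two edges move in the same direction, and hence $|b'|\le b^2/2N$. Together with (\ref{eq:chi}), this is (\ref{eq:A}).

The monotone motion of the edges also limits the total variation of $\chi$. For $p\ge1$ write $\chi^p=\Lambda(x_+-x_-)$, where $\Lambda(D)=(D/4)^{2p}$. Since $\Lambda'$ is increasing and $\rd x_\pm\ge0$,
\begin{align}
\int|\rd\chi^p|&\le\int\Lambda'(x_++L)\,\rd x_++\int\Lambda'(L-x_-)\,\rd x_-\nonumber\\
&\le2\Lambda(a)=2(a/4)^{2p}. \label{eq:TV}
\end{align}
We use this with $p=1$, and with $p=5/2$ in combination with (\ref{eq:A}):
\begin{align}
\int|\chi'|\,\rd E&\le\frac{a^2}{8}, \label{eq:L1}\\
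\int\chi'^2\,\rd E&\le\frac{4}{5N}\int|\rd\chi^{5/2}|\le\frac{a^5}{640N}. \label{eq:L2}
\end{align}

It remains to express the harmonics through $\chi'$. Up to terms linear in $\cos\varphi$, Taylor's formula writes $d(E_0\cos\varphi)$ as $\int_{-E_0}^{E_0}\chi'(E)\max(E_0\cos\varphi-E,0)\,\rd E$. For $m\ge2$ its Fourier coefficients are
\begin{align}
d_m&=E_0\int_{-E_0}^{E_0}\chi'(E)\,k_m(E/E_0)\,\rd E, \label{eq:kernel}\\
k_m(\cos\phi)&=\frac{2\,(\sin m\phi\cos\phi-m\cos m\phi\sin\phi)}{\pi m(m^2-1)}.\nonumber
\end{align}
The bracket is at most $m$ in modulus, so $|k_m|\le2/[\pi(m^2-1)]$. With (\ref{eq:L1}) this proves (\ref{eq:B}).

In terms of the Chebyshev polynomials $T_m$,
\[
k_m(s)=\frac{2(1-s^2)^{3/2}\,T_m''(s)}{\pi m^2(m^2-1)}.
\]
The $T_m''$, $m\ge2$, are Gegenbauer polynomials. They form a complete orthogonal system on $[-1,1]$ for the weight $(1-s^2)^{3/2}$, with squared norms $\pi m^2(m^2-1)/2$. Parseval's identity therefore reads
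\be
\sum_{m\ge2}m^2(m^2-1)d_m^2=\frac{2E_0^3}{\pi}\!\int_{-E_0}^{E_0}\!\chi'^2\Big(1-\frac{E^2}{E_0^2}\Big)^{3/2}\rd E. \label{eq:pars}
\ee
With (\ref{eq:L2}) this proves (\ref{eq:C}).

For a general convex $v$, take regular potentials that converge uniformly to it. The concave functions $F$ then converge uniformly, so $d(E)$ and every $d_m$ converge. This gives (\ref{eq:B}), and (\ref{eq:C}) follows by Fatou's lemma. The approximating $\chi$ satisfy $\chi\le a^2/16$ and $|\chi'|\le a^3/32N$. They therefore converge locally uniformly, and (\ref{eq:A}) passes to the limit as well.

To show that the bounds are sharp, consider the square well and put $E_1=4N/a$. The profiles
\be
n=\begin{cases}\dfrac{2N+Ex}{2\pi\sqrt{L^2-x^2}}, &|E|\le E_1,\\[3mm]
\dfrac{E}{2\pi}\sqrt{\dfrac{x-x_-}{L-x}}, &E>E_1,\end{cases}
\ee
with $x_-=L-4N/E$ in the second case, have charge $N$ and satisfy (\ref{eq:force}) and (\ref{eq:zeta}). Their dipole moments are $a^2E/16$ and $NL-N^2/E$. By symmetry,
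\be
\chi(E)=\min\{a^2/16,\ N^2/E^2\}. \label{eq:box}
\ee
This gives equality in (\ref{eq:A}) for all $|E|>E_1$. It also gives equality in (\ref{eq:L2}), since $2\int_{E_1}^\infty4N^4E^{-6}\rd E=a^5/640N$. By (\ref{eq:pars}), the ratio of the two sides of (\ref{eq:C}) tends to one as $E_0/E_1\to\infty$.

Next take $m$ odd and $E_0=mE_1$. As $m\to\infty$, $\frac\pi2(m^2-1)k_m(\sigma/m)$ tends to $\pm\sin\sigma$, the sign alternating with $m$. By dominated convergence in (\ref{eq:kernel}), the ratio of the two sides of (\ref{eq:B}) tends to
\be
2\int_1^\infty\frac{\sin\sigma}{\sigma^3}\,\rd\sigma=\sin1+\cos1+{\rm Si}(1)-\frac\pi2=0.757\ldots
\ee
Regular potentials approximate the square well, so the same statements about the constants hold within the regular class.

These bounds have three consequences. First, a sample that is small compared with the emitted wavelengths radiates HH power in proportion to $\wl^4\sum_{m\ge2}m^4d_m^2$. By (\ref{eq:B}), this sum exceeds the left-hand side of (\ref{eq:C}) by at most $O(a^4E_0^2)$. The square well is thus, to leading order, the brightest convex confinement for $E_0\gg E_1$.

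Second, there is a cutoff law. By (\ref{eq:C}), at most $\pi aE_0/(20\vartheta^2N)$ harmonics can reach a fraction $\vartheta$ of the ceiling (\ref{eq:B}). The plateau of the square well, which extends to $m\sim aE_0/4N$, is therefore of the greatest possible order of length.

Third, we learn in what sense the interaction suppresses HH. Independent classical electrons in the square well give $|d_m|=2Na/\pi m$ for odd $m$. This grows with $N$, and the sum in (\ref{eq:C}) diverges. With Coulomb repulsion, the ceiling on each harmonic is independent of $N$, and the limit (\ref{eq:C}) \emph{decreases} as electrons are added.

The suppression does not hold for each potential separately. Take $v=Kx^2/2$, with $N<KL^2/4$ and $E_0=KL$. Independent electrons follow $d=NE/K$ and emit no HH. The fluid follows the same law at small $E$. However, it cannot collapse onto the wall, so $d(E_0)<NL$. Its response is therefore non-linear, and it does emit HH.

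{\em The jellium strip.} The potential (\ref{eq:jel}) can be treated in closed form.\footnote{The static problem is mathematically equivalent to the one that governs the zeros of Krawtchouk polynomials~\cite{kraw}. For $E=0$ see also Ref.~\onlinecite{kess}. We do not claim the static profile as new.} Define $0<\xi_\pm<1$ by $L\mp c=\frac b2(\xi_\pm+\xi_\pm^{-1})$. Then $L\mp z=(b/2\xi_\pm)|1\mp\xi_\pm e^{i\theta}|^2$, and (\ref{eq:edges}) becomes
\[
\xi_+/\xi_-=e^{E/2n_0},\qquad b(\xi_++\xi_-)=\eta a.
\]
Adding the two defining equations gives $\xi_+\xi_-=\eta/(2-\eta)$. Hence $b=L\sqrt{\eta(2-\eta)}/\cosh(E/4n_0)$, and integration of (\ref{eq:chi}) yields
\be
d(E)=\Big(1-\frac\eta2\Big)NL\tanh\frac{E}{4n_0}. \label{eq:tanh}
\ee
This holds until $\xi_+$ or $\xi_-$ reaches one, that is, until the fluid touches the edge of the jellium at
\be
|E|=E_{\rm c}=2n_0\log[(2-\eta)/\eta].
\ee

A single classical electron in the bare potential $v_0$ sits at $x=L\tanh(E/4n_0)$. Relative to such independent electrons, the interaction multiplies \emph{every} harmonic by exactly $1-\eta/2$, for all $E_0<E_{\rm c}$.\footnote{The independent-particle spectrum of Ref.~\onlinecite{smm} was obtained by switching off interactions during the pulse. That is a different reference system.}

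Put $h=E_0/4n_0$ and $s_j=\pi(j+\frac12)$. The expansion $\tanh u=\sum_{j\ge0}2u/(u^2+s_j^2)$ gives, for odd $m$,
\begin{align}
d_m&=(-1)^{\frac{m-1}{2}}\,n_0a^2\eta(2-\eta)\sum_{j\ge0}\frac{\rho_j^{\,m}}{\sqrt{s_j^2+h^2}},\nonumber\\
\rho_j&=h\Big/\Big(s_j+\sqrt{s_j^2+h^2}\,\Big). \label{eq:spec}
\end{align}
The even harmonics vanish. Reference~\onlinecite{smm} used $a=10$, $\eta=0.1$, $E_0=3$ and $r_0\approx0.47$. With $n_0=1/\pi r_0^2$ we find $E_{\rm c}\approx8.5$, so (\ref{eq:spec}) applies. Successive odd harmonics fall in power by about $\rho_0^4\approx7\times10^{-4}$. The amplitude $|d_3|\approx0.07$ lies a factor of about $40$ below the ceiling (\ref{eq:B}).

{\em Quantum dynamics.} We now justify (\ref{eq:dm}) from the Schr\"odinger equation. Let $v$ be regular for $|E|\le E_0$. We impose periodic boundary conditions in $y$ and let $P$ be the number of electrons. From here on, lengths are measured in units of $L$, energies in units of $N$, and times in units of $L/\sqrt N$. The Hamiltonian becomes
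\be
H=\sum_{j=1}^P\Big[\frac{{\bf p}_j^2}{2}+V(x_j,t)\Big]+\frac1P\sum_{i<j}G({\bf r}_i-{\bf r}_j), \label{eq:H}
\ee
with $V=v-E(t)x$ and effective Planck constant $\hbar=(NL^2)^{-1/2}$. Here $G$ is $\ell/r$ summed over periodic images, where $\ell$ is the scaled period. Its additive constant is chosen so that the $y$-average of $G$ is $-2\log|x|$. The classical profile $n$ now has unit charge. The small parameter of the problem is
\be
\varepsilon=\hbar^2P+P^{-1/2}.
\ee
In the original units, $\varepsilon$ is of order $a_{\rm B}^\ast/a+(Na)^{-1/2}$, where $a_{\rm B}^\ast$ is the reduced Bohr radius.

Let $E(t)$ be a fixed function of $\wl t$ with $|E|\le E_0$ and two bounded derivatives. This allows for a slow switch-on. Start from the ground state of $H(0)$. We claim that, for small $\wl$ and $\varepsilon$,
\be
\Big|\Big\langle\frac1P\sum_jx_j\Big\rangle_t-d\big(E(t)\big)\Big|\le C\big(\wl+\sqrt\varepsilon\,\big)\,e^{C\wl t}. \label{eq:Qm}
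\ee
Constants $C$ depend only on the scaled potential, the scaled pulse shape and $\ell$. No relation between $\wl$ and $\varepsilon$ is required. In particular, each harmonic amplitude, measured over a given laser cycle, converges to $d_m$. Thus (\ref{eq:B}), (\ref{eq:spec}) and every partial sum in (\ref{eq:C}) apply to the quantum system in this limit.

The proof adapts the modulated-energy method of Serfaty~\cite{serfaty}. That method was extended to quantum dynamics by Golse and Paul~\cite{golse}, and to confined gases close to equilibrium by Rosenzweig and Serfaty~\cite{lake}. Steps (i) and (ii) follow the idea of the truncation in Ref.~\onlinecite{hrs}.

(i) \emph{Excess energy.} Let $\mu_P=P^{-1}\sum_j\delta_{{\bf r}_j}$, $\mu=n(x,E)/\ell$ and $f=\mu_P-\mu$. Put $\delta=P^{-1/2}$ and split $G=G_\delta+g$, where $g$ is the sum over periodic images of
\[
\ell\int_0^\infty se^{-s}\Big[\frac1r-\frac1{\sqrt{r^2+s^2\delta^2}}\Big]\rd s.
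\]
Direct calculation gives
\[
g\ge0,\quad|x\partial_xg|\le3g,\quad\int g\,\rd{\bf r}=4\pi\ell\delta,\quad G_\delta(0)\le C/\delta.
\]
The smooth part defines the norm
\be
\|f\|^2=\iint G_\delta\,\rd f\,\rd f=\sum_{k_y}\int\rd k_x\,\Gamma({\bf k})\,|\hat f({\bf k})|^2,
\ee
where $\Gamma=k^{-1}(1+\delta k)^{-2}$ and $\hat f=\int e^{-i{\bf k}\cdot{\bf r}}\rd f$.

Let $S=P^{-2}\sum_{i\ne j}g({\bf r}_i-{\bf r}_j)\ge0$, and let a prime on a double integral exclude the diagonal. Since $\mu$ has a bounded density, the terms that pair $g$ with $\mu$ are $O(\delta)$. The excluded diagonal contributes $G_\delta(0)/P=O(\delta)$. Hence
\[
\iint{}'\,G\,\rd f\,\rd f=\|f\|^2+S+O(\delta).
\]
Let $T$ be the mean kinetic energy per electron. Expanding the potential energy about $\mu$ and using (\ref{eq:zeta}), we obtain
\begin{align}
{\cal E}&\equiv\langle H\rangle/P-F(E)={\cal D}+O(\varepsilon), \label{eq:exc}\\
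{\cal D}&=T+\Big\langle\int\zeta\,\rd\mu_P+\tfrac12\|f\|^2+\tfrac12S\Big\rangle.\nonumber
\end{align}
All terms of ${\cal D}$ are non-negative. Extending $x$ from $[-1,1]$ to a smooth function of compact support, the Cauchy--Schwarz inequality gives $|\int x\,\rd f|\le C\|f\|$. It therefore suffices to show that ${\cal D}\le C(\wl^2+\varepsilon)e^{C\wl t}$.

(ii) \emph{A commutator bound.} Multiply the field $w=1/Q$ of (\ref{eq:w}) by a fixed smooth cutoff, which equals one on the fluid for all $|E|\le E_0$ and vanishes near the walls. Define
\[
{\cal K}({\bf r},{\bf r}')=[w(x)-w(x')]\,\partial_xG({\bf r}-{\bf r}').
\]
We show that
\be
{\cal C}\equiv\iint{}'\,{\cal K}\,\rd f\,\rd f\quad\text{obeys}\quad|{\cal C}|\le C(\|f\|^2+S+\delta). \label{eq:comm}
\ee
The contribution of $g$ is at most $3\max|w'|\,(S+C\delta)$. For $G_\delta$ the kernel is continuous and vanishes on the diagonal. Write $w=\int\hat w(q)e^{iqx}\rd q$, $B=k_x\Gamma$ and ${\bf k}'={\bf k}+q\hat{\bf e}_x$. The contribution of $G_\delta$ is then
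\[
i\sum_{k_y}\iint\rd k_x\,\rd q\ \hat w(q)\,[B({\bf k})-B({\bf k}')]\,\hat f({\bf k})\hat f({\bf k}')^*.
\]
By symmetry it is enough to estimate the bracket for $k\le k'$. The unit vectors along ${\bf k}$ and ${\bf k}'$ differ by at most $2|q|/k'$. The factors $(1+\delta k)^{-2}$ and $(1+\delta k')^{-2}$ differ by at most $2|q|/k'$ times the former. Using $1+\delta k'\le(1+\delta k)(1+|q|)$, we find
\begin{align*}
|B({\bf k})-B({\bf k}')|&\le\frac{4|q|}{k'(1+\delta k)^2}\\
&\le4|q|(1+|q|)\sqrt{\Gamma({\bf k})\Gamma({\bf k}')}.
\end{align*}
Since $\hat w$ decays rapidly, the Cauchy--Schwarz inequality in ${\bf k}$ proves (\ref{eq:comm}).

(iii) \emph{The virial.} Put
\[
J[w]=\frac1{2P}\sum_j\big[w(x_j)p_{x,j}+p_{x,j}w(x_j)\big].
\]
Then $|\langle J[w]\rangle|$ and $|\langle J[\partial_Ew]\rangle|$ are at most $C\sqrt T$. The Heisenberg equation gives\footnote{The walls do not contribute, because $w$ vanishes near them. The commutator with $H$ is a quadratic form bounded by $C(T+1)$. The identity therefore holds for all states of finite energy, as one sees by replacing $J$ with a difference quotient of the unitary flow that it generates.}
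\begin{align}
\frac{\rd}{\rd t}\langle J[w]\rangle&=\dot E\langle J[\partial_Ew]\rangle-\langle W\rangle+O(T+\hbar^2), \label{eq:vir}\\
W&=\int wV'\,\rd\mu_P+\tfrac12\iint{}'\,{\cal K}\,\rd\mu_P\,\rd\mu_P.\nonumber
\end{align}
The error term is the average over electrons of $p_xw'p_x-\hbar^2w'''/4$.

By force balance, $W$ vanishes if $\mu_P$ is replaced by $\mu$. Expanding about $\mu$ therefore gives
\begin{align}
W&=\int x\,\rd f+\int R\,\rd f+\tfrac12{\cal C}, \label{eq:W}\\
R(x)&=wV'-x-\lambda'(E)-2\int\frac{w(x)-w(x')}{x-x'}\,n(x')\,\rd x'.\nonumber
\end{align}
By (\ref{eq:w}), the flow $\rd x/\rd E=w$ transports $n$. Differentiating the equation $\zeta=0$ along this flow shows that $R=0$ on $[x_-,x_+]$. Now $R$ is smooth, so it is bounded by a constant times the squared distance from the fluid. By (\ref{eq:zpp}) it follows that $|R|\le C\zeta$, and hence $|\int R\,\rd f|\le C\int\zeta\,\rd\mu_P$.

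(iv) \emph{Time evolution.} Since $F'=-d$, we have $\dot{\cal E}=-\dot E\langle\int x\,\rd f\rangle$. This term is linear in $f$, and would by itself allow an error of order one within a cycle. It cancels against the first term of (\ref{eq:W}) if we consider $Y={\cal E}-\dot E\langle J[w]\rangle$ instead. Equations (\ref{eq:comm})--(\ref{eq:W}) give
\[
|\dot Y|\le C\wl^2\sqrt T+C\wl({\cal D}+\varepsilon)\le C\wl({\cal D}+\wl^2+\varepsilon).
\]
From (\ref{eq:exc}) we also have $|Y-{\cal D}|\le\frac12{\cal D}+C(\wl^2+\varepsilon)$. Gronwall's inequality yields
\[
{\cal D}(t)\le C\,[{\cal D}(0)+\wl^2+\varepsilon]\,e^{C\wl t}.
\]

(v) \emph{The initial state.} We use Lieb's variational principle~\cite{lieb}. For a non-negative interaction, it bounds the ground-state energy by the sum of the kinetic, external and Hartree energies of any one-body density matrix $0\le\gamma\le1$ of trace $P$. Adding a constant to make $G$ non-negative costs only $O(1/P)$ per electron.

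Build $\gamma$ from the lowest $M=\lceil\sqrt P\,\rceil$ plane waves in $y$ and from compactly supported coherent states of width $\delta$ in $x$. At each position $x$, fill the wave numbers $|k_x|\le\pi Pn(x)/M$. The kinetic energy per electron is then $O(\hbar^2P)$. The density is $Pn_\delta/\ell$, where $n_\delta$ is an average of translates of $n$ over distances $O(\delta)$. By convexity, this averaging does not raise the logarithmic energy, so $U[n_\delta]\le F+C\delta$. Thus ${\cal E}(0)\le C\varepsilon$, and ${\cal D}(0)\le C\varepsilon$ by (\ref{eq:exc}). This completes the proof of (\ref{eq:Qm}).

{\em Conclusions.} We have bounded the off-resonant HH emission of 2D electron strips over all convex confinements and at all field strengths. First, Coulomb repulsion imposes the limits (\ref{eq:A})--(\ref{eq:C}). The square well attains the first exactly and the last in strong fields, and it comes within $25\%$ of the ceiling on individual high harmonics. Second, for the jellium strip the spectrum is given by (\ref{eq:spec}), and the interaction reduces all harmonics by the common factor $1-\eta/2$. Third, for regular confinement the classical response is the limit of the exact many-electron dynamics.

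The bounds apply to slowly driven, wide strips that contain many electrons. The constant in (\ref{eq:Qm}) depends on the potential, so steeper walls may require wider strips and slower driving. Resonant driving, non-convex confinement and small quantum systems are not covered, and these are the places to look for emission beyond (\ref{eq:C}). The best constant in (\ref{eq:B}) remains open.

\end{document}
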